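\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}
\def\Id{{\rm Id}}
\def\tr{{\rm tr}\,}
\def\pr{{\rm pr}}
\def\G{\mathbb{G}}
\def\la{\langle}
\def\ra{\rangle}

\title{Conservativeness of All Admissible Tests for Treatment Effect under Covariate-Adaptive Randomization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Covariate-adaptive randomization makes the observations of a clinical trial dependent, yet trials are often analysed with procedures derived for independent samples. The consequences have so far been worked out for one class of statistics at a time, by linearizing the statistics again under the design. In this article we treat all statistics at once. We allow any design with root-$n$ covariate balance, including stratified designs, minimization and matched pairs, and impose an information condition that is automatic with finitely many strata. We prove that the data seen by the analysis are contiguous to independent samples, and we find the limiting likelihood ratio. The limit law of a statistic under the design then follows from its classical limit law. For designs with Gaussian imbalances we obtain a dichotomy. Either every locally admissible test of level at most $1/2$ keeps its level in every outcome model, or the log-rank test already fails in some model. The first case occurs exactly when the imbalance covariance is dominated by that of simple randomization. For minimization, we bound the excess type I error of all admissible tests. Finally, we find the power envelope of tests that ignore the covariates, and show that in the Cox model no such test, under any of these designs, recovers the efficiency of covariate adjustment.
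\end{abstract}

\section{Introduction}

In a two-arm clinical trial with simple randomization, the two arms are independent samples, and the classical theory of estimation and testing applies. Many trials instead balance prognostic factors by design. Common choices are permuted blocks (Zelen, 1974), biased coins (Efron, 1971) or urns (Wei, 1978) within strata, and minimization (Pocock and Simon, 1975). The analysis often takes no account of this. Its usual defence is the rule of thumb that ignoring a balanced design can only make a test conservative.

The rule has been examined for particular statistics. Shao, Yu and Zhong (2010) and Bugni, Canay and Shaikh (2018) studied $t$-tests. Ye and Shao (2020) proved it for the log-rank test and the robust Cox score test under stratified designs, and identified the non-linearity of these statistics as the main obstacle. Later work covers M-estimators and the Kaplan--Meier estimator (Wang et al., 2023), covariate-adjusted statistics (Ye, Shao and Yi, 2024; Bannick et al., 2025), the Wilcoxon statistic (Lou et al., 2026) and restricted mean survival times (Zhai and Hu, 2026). Minimization was studied by Johnson, Gekhtman and Kuznetsova (2022), and by Zhao et al.\ (2022), who found numerically that the rule can fail for it. These analyses derive an expansion of the chosen statistic under dependent assignments. They do not say for which tests the rule is true, or whether new expansions are needed at all.

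The purpose of this article is to answer both questions, and our contributions are threefold.

First, we compare the distributions of the data rather than those of a statistic. The trial data are contiguous to independent samples, and the design changes only the limit law of the empirical process. The conditional limit law of any statistic given that process is unchanged. No linearity, smoothness or root-$n$ rate is required of the statistic.

Second, we prove that the rule of thumb holds for \emph{every} locally admissible test, one-sided or two-sided, whenever it holds for the log-rank test in all survival models. We characterize the designs for which this happens and the tests that remain exact, and we bound the failure for other designs.

Third, we extend the efficiency comparison of Ye and Shao (2020), which concerned the calibrated log-rank test, to all tests that ignore the covariates.

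Two earlier lines of work supply tools. Han and Niles-Weed (2024) bounded the $\chi^2$ divergence between randomly permuted independent observations and an i.i.d.\ sample, and noted the resulting contiguity; see also Liang and Han (2025). Related limits for permanents are in McCullagh (2014) and Harchaoui, Liu and Pal (2024). Our Lemma 1 uses the method of Han and Niles-Weed, which is based on elementary symmetric polynomials of complex Gaussian variables. We allow a non-zero mean and identify the limit, which gives $L^2$ convergence of the likelihood ratio. The second line concerns convex sets. The link between admissibility and convex acceptance regions is due to Birnbaum (1955) and Matthes and Truax (1967). The finite-dimensional comparison of Gaussian probabilities of convex sets is due to Anderson (1955) for symmetric sets and, above the median, to Fogarty (2026) for general ones. We claim no novelty for these finite-dimensional facts, and we prove the infinite-dimensional versions that we need from the inequality of Ehrhard (1983).

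Section 2 describes the designs and the tests. Section 3 states the results, Section 4 gives examples and counterexamples, and Section 5 summarizes. All proofs are in the Appendix.

\section{Design and Hypothesis Testing}

\subsection{Design}

Let $Z_i$ be the covariate used to randomize patient $i$, and let $I_i\in\{0,1\}$ be the treatment, $i=1,\ldots,n$. The $Z_i$ are i.i.d.\ with law $\mu$, and may be discrete or continuous. The target allocation is $\pi\in(0,1)$. For $f$ in the space $L^2_0(\mu)$ of square integrable functions with mean zero, define the imbalance
$$D_n(f)=n^{-1/2}\sum_{i=1}^n(I_i-\pi)f(Z_i).$$
We consider two properties of a design.

\begin{description}
\item[(D)] $n^{-1}\sum_i I_i\to\pi$ in probability. In addition, either $Z_i$ takes finitely many values and $D_n(f)=O_p(1)$ for all $f\in L_0^2(\mu)$, or $\sup_nE\{D_n(f)^2\}\le C\|f\|^2$ for all such $f$ and a constant $C$.
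\item[(G)] Property (D) holds, and there is a bounded operator $V\ge0$ on $L_0^2(\mu)$ such that, for all $f,f'\in L_0^2(\mu)$,
$$D_n(f)+n^{-1/2}\sum_{i=1}^nf'(Z_i)\Rightarrow N\big(0,\ \pi(1-\pi)\la f,Vf\ra+\|f'\|^2\big).$$
\end{description}
Here $\Rightarrow$ denotes convergence in distribution, and inequalities between operators refer to their quadratic forms.

Simple randomization has $V=\Id$, the identity. The stratified designs of Ye and Shao (2020) have $V=\nu_D\Id$, with $\nu_D=0$ for permuted blocks and biased coins and $\nu_D=1/3$ for urns. Matched pairs have $V=0$ when partners are asymptotically close (Bai, Romano and Shaikh, 2022). Minimization with $\pi=1/2$, squared imbalances and a non-deterministic biased coin satisfies (G), and its $V$ vanishes on additive functions of the factors (Hu and Zhang, 2020; Zhao et al., 2022; Zhang, 2023). The numerical results of Zhao et al.\ (2022) indicate that $\|V\|$ can then exceed one.

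\subsection{Hypothesis Testing}

Let $Y_{ij}$ be everything that the analysis would use about patient $i$ under treatment $j$. In a survival trial this is the observed time and the event indicator $(X,\delta)$, possibly with covariates. We call $O_i=(I_i,Y_{iI_i})$ the \emph{record} of patient $i$, and write $\xi_i=(I_i,Z_i)$. A \emph{statistic} is a symmetric function of $O_1,\ldots,O_n$. It may also use independent random numbers, as a bootstrap does. All spaces are standard Borel, and we assume the following.

\begin{description}
\item[(C1)] (randomization). The $(Z_i,Y_{i0},Y_{i1})$ are i.i.d. Given $Z_1,\ldots,Z_n$, the assignments are independent of the $Y_{ij}$.
\item[(C2)] (finite information). For $j=0,1$, the law of $(Z_i,Y_{ij})$ has a square integrable density with respect to the product of its marginals.
\end{description}
Condition (C2) is automatic if $Z_i$ takes finitely many values. For continuous $Z_i$, it holds for example in a Cox model with bounded linear predictor, finite follow-up and censoring independent of $Z_i$, when the record is $(I,X,\delta)$.

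Our theorems hold at any model satisfying (C1)--(C2), so they apply to any null hypothesis. As a running example, a \emph{null survival model} is one in which $Y=(X,\delta)$ has the same conditional law given $Z$ in both arms, $X\le\tau$, $\pr(X=\tau)>0$, and observed failures have a positive density on $(0,\tau)$ given $Z$.

Expectations involving a single patient $(\xi,O)$ are taken under simple randomization. Let $P$ be the law of $O$, and let $k(\xi,o)$ be the density of $O$ given $\xi$ with respect to $P$. Define
$$Ka(\xi)=E\{a(O)\mid\xi\},\qquad Ra(O)=E\{Ka(\xi)\mid O\}.$$
By (C2), $R=K^*K$ is a trace class operator on $L^2(P)$ with $0\le R\le\Id$. We have $Ra=a$ exactly when $a(O)$ is almost surely a function of $\xi$. These functions form the $L^2$ space of a $\sigma$-field, and this space has finite dimension. Hence the $\sigma$-field is generated by a finite partition, whose elements $c$ we call \emph{cells}. Put $q_c=P(c)$.

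If no non-constant function of $Z$ can be read off the record, \emph{the cells are just the two arms}. This is the main case, and it includes every null survival model. If the record contains a discrete $Z$, the cells are the strata within each arm.

Let $H=\{a\in L^2(P):E(a\mid I)=0\}$. Write $H=H_b\oplus H_w$, where functions in $H_b$ are constant on cells and functions in $H_w$ have mean zero in every cell. In the main case $H_b=\{0\}$. By compactness, $R$ has norm less than one on $H_w$. Since $R$ commutes with multiplication by the indicator of a cell, we can choose an orthonormal basis $(e_r)$ of $H$ such that $Re_r=\lambda_re_r$ and each $e_r$ either lies in $H_b$, or lies in $H_w$ and is supported in one cell. We identify elements of $H$ with their coordinate sequences. The empirical process is
$$\G_n(a)=n^{-1/2}\sum_{i=1}^na(O_i),\qquad \G_n=(\G_n(e_r))_r=(d_n,W_n),$$
where $d_n$ and $W_n$ collect the coordinates in $H_b$ and $H_w$. Note that $d_n$ depends only on the cell counts. Let $\gamma$ be the law of a sequence of independent $N(0,1)$ variables. For such a sequence $x$, write $x(a)=\sum_r\la a,e_r\ra x_r$.

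Classical theory concerns the law $Q_m$ of independent i.i.d.\ samples of fixed sizes $m=(m_c)$, one from each cell. Call a sequence of sizes \emph{stable with limit} $d\in H_b$ if $m_c/n\to q_c$ for every $c$ and $d_n\to d$. A statistic $T_n$ with values in a Polish space is \emph{regular} if there is a Markov kernel $\kappa$ such that, under $Q_m$ and along every stable sequence with any limit $d$,
\begin{equation}\label{reg}
(T_n,W_n)\Rightarrow(T,W),\qquad W\sim\gamma,\qquad T\mid W\sim\kappa((d,W),\cdot).
\end{equation}
In the main case this only says that $T_n$ has an ordinary two-sample limit, jointly with the empirical process. The definition does not involve the assignment mechanism.

A regular test is a regular statistic with values in $\{0,1\}$, and its \emph{limit test} is $\phi(x)=\kappa(x,\{1\})$. Under simple randomization, its limiting power against i.i.d.\ local alternatives with score $h\in H$ is
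$$\beta(h)=\int\phi(x+h)\,\gamma(dx).$$
This follows from Theorem 1 with $V=\Id$ and Le Cam's third lemma (van der Vaart, 1998, Chapter 6). We call $\alpha=\beta(0)$ the \emph{nominal level}.

The test is \emph{locally admissible} if there is a closed subspace $H_1\ne\{0\}$ of $H$ with two properties. First, $\phi$ depends only on $\{x(a):a\in H_1\}$. Second, no other limit test of this kind has level at most $\alpha$ and power at least $\beta(h)$ at every non-zero $h\in H_1$, with one inequality strict. One may take $H_1=H$, or the orthogonal complement of the nuisance directions. This is a minimal requirement on a test: it cannot be uniformly improved in the setting for which it was built.

The test is \emph{convex} if $\phi$ is a weak$^*$ limit in $L^\infty(\gamma)$ of tests that accept when a finite vector $(x(a_1),\ldots,x(a_J))$ lies in a convex set.

\section{Theorem and Methods}

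\subsection{Asymptotics of arbitrary statistics}

Let $P_n$ be the law of the unordered records under the design. Let $Q_n$ be the mixture of the laws $Q_m$ in which the cell counts have the same distribution as under the design. The design enters through the random element $g_n$ of $H$ defined by
$$\la g_n,a\ra=n^{-1/2}\sum_{i=1}^nKa(\xi_i).$$
For $g\in H$, the density of $N(g,\Id-R)$ with respect to $\gamma$ on the $H_w$ coordinates is
\begin{equation}\label{ell}
\ell_g(w)=\prod_{r:\,e_r\in H_w}(1-\lambda_r)^{-1/2}\exp\left\{\frac{w_r^2}2-\frac{(w_r-g_r)^2}{2(1-\lambda_r)}\right\}.
\end{equation}
We also allow \emph{local alternatives}, under which $O$ given $\xi$ has density $\{1+n^{-1/2}s_n(\xi,o)\}k(\xi,o)$. Here the $s_n$ are uniformly bounded, satisfy $E(s_n\mid\xi)=0$, and converge pointwise to a score $s$. Put $h=E(s\mid O)$, which lies in $H_w$. The original model corresponds to $s_n=0$ and $h=0$.

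\begin{theo}
Assume (C1), (C2) and (D). The following hold in the original model and under local alternatives.
\begin{enumerate}
\item[(a)] The sequences $P_n$ and $Q_n$ are mutually contiguous, and $g_n$ is tight in $H$.
\item[(b)] If $g_n\Rightarrow g$, then for every regular statistic, under the design,
$$(T_n,\G_n)\Rightarrow(T,\G),\qquad \G=h+g+N,\qquad T\mid\G\sim\kappa(\G,\cdot),$$
where $N\sim N(0,\Id-R)$ is independent of $g$, and $\kappa$ is the classical kernel in (\ref{reg}).
\item[(c)] If (G) holds, then (b) applies and $\G\sim N(h,\Id-B)$, where
$$B=\pi(1-\pi)\Delta^*(\Id-V)\Delta,\qquad \Delta a(z)=Ka(1,z)-Ka(0,z).$$
\end{enumerate}
\end{theo}

The key step is that, given $\xi_1,\ldots,\xi_n$, the likelihood ratio of the unordered records with respect to $Q_m$ behaves like $\ell_{g+h}(W_n)$. It depends on the records only through the empirical process, so it cannot alter conditional laws given that process. Part (b) does not require $g$ to be Gaussian.

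\begin{coro}
Assume (C1), (C2) and (D).
\begin{enumerate}
\item[(a)] A statistic that is $o_p(1)$ under $Q_m$, along every stable sequence, is $o_p(1)$ under the design. The same is true for $O_p(1)$.
\item[(b)] Assume also (G). Let $a\in H$. Suppose that $\{T_n-\G_n(a),W_n\}\Rightarrow(U,W)$ under $Q_m$ along every stable sequence, where $U$ has a fixed law and is independent of $W$. Then, under the design, $T_n$ converges in distribution to $U$ plus an independent $N(0,\|a\|^2-\la a,Ba\ra)$ variable.
\end{enumerate}
\end{coro}

By (a), classical statements about consistency, rates, remainder terms and bootstrap critical values carry over without further proof. In (b), the case $U=0$ covers all asymptotically linear statistics. The case $a=0$ shows that the design has no effect on a statistic that is asymptotically independent of the empirical process.

For example, consider a null survival model, and let $a_0=\delta-\Lambda(X)$, where $\Lambda$ is the marginal cumulative hazard of observed failures. The classical expansion of the log-rank statistic is $T_L=\G_n(a)/\|a\|+o_p(1)$ with $a=(I-\pi)a_0$. Hence
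\begin{equation}\label{logrank}
T_L\Rightarrow N\left(0,\ 1-\frac{\la f_0,(\Id-V)f_0\ra}{E(a_0^2)}\right),\qquad f_0(z)=E(a_0\mid Z=z).
\end{equation}
For $V=\nu_D\Id$ this is the result of Ye and Shao (2020).

In the main case, $Q_n$ is the law of the same trial when $Z$ has no prognostic value. A variance estimator that uses only the records, and is consistent in that situation, therefore has the same limit when $Z$ is prognostic. Thus the variance in (\ref{logrank}) cannot be estimated consistently, in all models, from the records alone, unless $V=\Id$.

\subsection{Conservativeness of all admissible tests}

Under (G), let $b(y)=E\phi(y+\G)$ for $y\in H$, where $\G\sim N(0,\Id-B)$. By Theorem 1, $b(0)$ is the limiting type I error under the design, and $b(h)$ is the limiting power.

\begin{theo}
Assume (C1), (C2) and (G). Every locally admissible regular test is convex. For every convex regular test with nominal level $0<\alpha\le1/2$, the following hold.
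\begin{enumerate}
\item[(a)] If $B\ge0$, then $b(0)\le\alpha$. More generally, $b(h)\le\beta(h)$ whenever $\beta(h)\le1/2$.
\item[(b)] If $B\ge0$ and $\alpha<1/2$, then $b(0)=\alpha$ if and only if $\beta(h+y)=\beta(h)$ for all $h\in H$ and all $y$ in the range of $B$.
\item[(c)] Suppose that $B\ge-M$, where $M\ge0$ and $\tr M<1$. Then
\begin{equation}\label{excess}
b(0)\le\alpha+\Big[\alpha(1-\alpha)\big\{(1-(\tr M)^2)^{-1/2}-1\big\}\Big]^{1/2},
\end{equation}
provided that the right side is at most $1/2$.
\end{enumerate}
\end{theo}

Part (b) says that an admissible test is strictly conservative unless it ignores every direction in which the design removes variability. The second statement in (a) says that balance cannot raise the power of an uncalibrated admissible test against weak effects. Ye and Shao (2020) observed this in simulations of the log-rank test.

\begin{coro}
Fix $0<\alpha\le1/2$ and a design satisfying (G). The following are equivalent.
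\begin{enumerate}
\item[(i)] $V\le\Id$.
\item[(ii)] The two-sided log-rank test of nominal level $\alpha$ has limiting type I error at most $\alpha$ in every null survival model satisfying (C1)--(C2).
\item[(iii)] In every model satisfying (C1)--(C2), every locally admissible regular test of nominal level $\alpha$ has limiting type I error at most $\alpha$.
\end{enumerate}
\end{coro}

Thus (iii) holds for stratified permuted blocks, biased coins and urns, and for matched pairs. With discrete covariates it also holds for the recent designs of Zhang (2026), which were constructed to have $V\le\Id$.

For minimization, let $\Pi$ be the projection of $L_0^2(\mu)$ onto the orthogonal complement of the additive functions, and put
$$\chi^2_{\rm int}=\pi(1-\pi)\,\tr(\Delta^*\Pi\Delta).$$
If the conditional law of $Y$ given $Z$ is the same in both arms, with density $k_0(z,y)$ relative to the marginal law of $Y$, then $\chi^2_{\rm int}=E\|\Pi\{k_0(\cdot,Y)-1\}\|^2$. This is the part of the $\chi^2$ information about the outcome that is carried by interactions.

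\begin{coro}
Assume (C1)--(C2). Under minimization satisfying (G), Theorem 2(c) applies with $\tr M=\max(\|V\|-1,0)\,\chi^2_{\rm int}$.
\end{coro}

The excess in (\ref{excess}) is about $\{\alpha(1-\alpha)/2\}^{1/2}\tr M$ when $\tr M$ is small. As an illustration, if $\|V\|\le1.2$ and $\chi^2_{\rm int}\le0.05$, then no admissible test of nominal level $5\%$ has limiting type I error above $5.16\%$.

\subsection{Asymptotic relative efficiency}

We now ask how much of the gain from covariate adjustment can be obtained by randomization alone. We allow the test to use the unordered records and also the list $\xi_1,\ldots,\xi_n$, but not the link between the two. No regularity is assumed. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theo}
Assume (C1), (C2) and (D), and consider a local alternative with score $s$. Put
$$a=(\Id-R)^{-1}h\in H_w,\qquad {\cal J}=\la h,a\ra .$$
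Any such test whose type I error has limit superior at most $\alpha$ has limiting power at most $\Phi({\cal J}^{1/2}-z_\alpha)$. If $h\neq0$, the bound is attained by the test based on $n^{-1/2}\sum_i\{a(O_i)-Ka(\xi_i)\}$. Moreover ${\cal J}\le E(s^2)$, with equality if and only if $s=a'(O)-Ka'(\xi)$ for some $a'\in H_w$.
\end{theo}

The bound is the same for all designs, and $E(s^2)$ is the efficacy available from the linked data. The optimal weight $a$ depends on the model. If the two arms have the same conditional law and $s$ is $I-\pi$ times a function of $(Z,Y)$, then $n^{-1/2}\sum_iKa(\xi_i)$ has the form $D_n(f)$. In that case a design with $V=0$ attains the bound without using the list of covariates.

Hence randomization can replace adjustment exactly when the score is additive in the outcome and the covariate. The residual in a normal linear model has this form, in agreement with Shao, Yu and Zhong (2010). The Cox score does not.

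\begin{coro}
Consider a null survival model in which censoring is independent of the failure time given $Z$. Suppose that the failure hazard is $\lambda(t\mid Z)$, with cumulative hazard $\Lambda(t\mid Z)$ bounded on $[0,\tau]$. Under the alternatives $\lambda(t\mid Z)\exp\{\theta(I-\pi)/\sqrt n\}$ with $\theta\neq0$,
$${\cal J}\le\theta^2\pi(1-\pi)\pr(\delta=1),$$
with equality if and only if $\Lambda(\cdot\mid Z)$ on $[0,\tau]$ does not depend on $Z$.
\end{coro}

The right side is the efficacy of the score test in a correctly specified Cox model. So the efficiency gap found by Ye and Shao (2020) is not special to the log-rank statistic. No test that ignores the covariates closes it.

\section{Examples}

We first give three applications.

\begin{description}
\item[Case 1.] Weighted log-rank tests, their maxima (MaxCombo), their quadratic combinations, supremum tests and tests of restricted mean survival accept, in the limit, on intersections of half-spaces. They are therefore convex. Whenever their classical two-sample theory applies, Theorem 2 and Corollary 3.3 apply to them. This includes one-sided versions and versions with consistent bootstrap or permutation critical values.
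\item[Case 2.] Suppose that the record contains a discrete $Z$. Then $R=0$ on $H_w$. By Theorem 1(b), a regular statistic whose kernel does not depend on $d$ has the same limit under all designs satisfying (D). This is the reason why an analysis that fully adjusts for the strata needs no calibration. In this case our proof reduces to the familiar device of conditioning on the stratum counts.
\item[Case 3.] Suppose that the analysis adjusts for verified covariates, while randomization used a discrete entry $Z$ that is subject to error. If every value of $Z$ has positive probability given the record, the cells are the arms. The ordinary two-sample theory of any adjusted analysis then transfers.
\end{description}

The next three cases show that the hypotheses of Theorem 2 cannot simply be removed. In each, $\pi=1/2$.

\begin{description}
\item[Case 4.] \emph{Admissibility cannot be replaced by unbiasedness.} Let $Z$ and $Y$ be fair binary variables with correlation $\rho\in(0,1)$ in both arms, and let $T_n$ be the standardized difference of proportions. Reject if $|T_n|>c$ or $|T_n|<c'$, where each event has null probability $0.025$; thus $c\approx2.24$ and $c'\approx0.031$. The derivative of the local power at a shift $t>0$ has the sign of $e^{-c^2/2}\sinh(ct)-e^{-c'^2/2}\sinh(c't)$. This is positive because $c>c'$ and $ce^{-c^2/2}>c'e^{-c'^2/2}$, so the test is unbiased. Under stratified permuted blocks, $T_n\Rightarrow N(0,1-\rho^2)$, and the limiting type I error tends to one as $\rho\to1$.
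\item[Case 5.] \emph{The bound $\alpha\le1/2$ is sharp.} In the same model, the admissible one-sided test $T_n>z_\alpha$ has limiting type I error $\Phi\{-z_\alpha(1-\rho^2)^{-1/2}\}$. This exceeds $\alpha$ when $\alpha>1/2$.
\item[Case 6.] \emph{Some condition like (C2) is needed.} Let $Y=Z$ be uniform, and match neighbours in the sorted sample. The event that all these pairs are split between the arms is certain under the design, and has exponentially small probability for independent samples. Adding this event to the rejection region of any test leaves its classical limit unchanged and makes its type I error equal to one.
\end{description}

\section{Conclusions}

We have compared covariate-adaptive randomization with independent sampling at the level of the likelihood. Our main conclusions, under (C1)--(C2), are as follows.

\begin{enumerate}
\item[(1)] Classical asymptotic theory need not be derived again for each design. Only the law of the empirical process changes.
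\item[(2)] Ignoring a design with $V\le\Id$ is safe for every locally admissible test at the usual levels. The condition on $V$ is necessary, and the log-rank test detects its failure.
\item[(3)] Under minimization, the excess type I error of all admissible tests is controlled by the product of the variance inflation $\|V\|-1$ and the information in the interactions.
\item[(4)] Covariates are needed in the analysis for two separate reasons. Without them the reduced variance cannot be estimated from the records, and in the Cox model the full efficiency cannot be reached.
\end{enumerate}

\begin{center}
\begin{tabular}{lll}
\hline
Design & Limit of $\G_n$ & Admissible tests with $\alpha\le1/2$\\ \hline
simple randomization & $N(0,\Id)$ & exact\\
(G) with $V\le\Id$ & $N(0,\Id-B)$, $B\ge0$ & exact or conservative\\
(G) with $V\not\le\Id$ & $N(0,\Id-B)$ & can fail; see (\ref{excess})\\ \hline
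\end{tabular}
\end{center}

Some questions are not settled here. We do not compute $V$ for minimization. Our statistics are symmetric, so analyses that use the order of enrolment are not covered. Condition (C2) also excludes analyses that observe exactly a continuous covariate used by the design.

\appendix
\section{Appendix}

We use the following standard facts about Gaussian measures (Bogachev, 1998).
\begin{itemize}
\item All $L^q$ norms, $1\le q<\infty$, are equivalent on polynomials of bounded degree in Gaussian variables.
\item If $\Sigma\ge\epsilon\,\Id$ for some $\epsilon>0$, $\Sigma-\Id$ is trace class and $y\in\ell^2$, then $N(y,\Sigma)$ is equivalent to $\gamma$ (the Feldman--H\'ajek theorem). In particular $\ell_g>0$ almost surely.
\item If $G$ is a non-degenerate Gaussian vector and $C\subset\mathbb R^J$ is convex, then $y\mapsto\Phi^{-1}\{\pr(y+G\in C)\}$ is concave (Ehrhard, 1983).
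\end{itemize}
A \emph{cylinder function} is a bounded continuous function of finitely many coordinates.

\subsection{The likelihood ratio of an unordered sample}

In this subsection $P$ is any probability measure, $(e_r)$ is an orthonormal basis of $L_0^2(P)$, and $\ell_g$ is given by (\ref{ell}) with the product over all $r$.

\begin{lemma}
For each $m$, let $1+v_1,\ldots,1+v_m$ be probability densities with respect to $P$, where $v_i=v_{mi}\in L_0^2(P)$. Suppose that
\begin{equation}\label{hyp}
g^{(m)}=m^{-1/2}\sum_iv_i\to g,\qquad R_m=m^{-1}\sum_iv_i\otimes v_i\to R,\qquad m^{-1}\max_i\|v_i\|^2\to0 .
\end{equation}
The first limit is in $L^2(P)$ and the second in trace norm, with $Re_r=\lambda_re_r$ and $\|R\|<1$. Let
$$L_m=\frac1{m!}\sum_{\rho}\prod_{j=1}^m\{1+v_{\rho(j)}(y_j)\},\qquad W_m=\Big(m^{-1/2}\sum_je_r(y_j)\Big)_r,$$
where $\rho$ runs over permutations. Then $\ell_g\in L^2(\gamma)$ and, for every cylinder function $F$,
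$$\limsup_m\|L_m-F(W_m)\|_{L^2(P^m)}\le\|\ell_g-F\|_{L^2(\gamma)} .$$
\end{lemma}

\noindent\emph{Proof.} \emph{Step 1: a formula for the second moment.} Let $\omega_r$ be independent standard complex Gaussian variables, and put $x_i=\sum_r\la v_i,e_r\ra\omega_r$. Then $E(x_i\bar x_j)=\la v_i,v_j\ra$ and $E(x_ix_j)=0$. For index sets $S,S'$ of equal size, Wick's formula shows that $E(\prod_Sx_i\prod_{S'}\bar x_j)$ is the permanent of $(\la v_i,v_j\ra)_{i\in S,j\in S'}$. Let $\sigma_l$ be the $l$th elementary symmetric polynomial. Expanding the product below gives
\begin{equation}\label{second}
\|L_m\|_2^2=\frac1{m!}\sum_\rho\prod_i(1+\la v_i,v_{\rho(i)}\ra)=\sum_{l=0}^m\eta_{ml},\qquad \eta_{ml}=\frac{(m-l)!}{m!}E|\sigma_l(x)|^2 .
\end{equation}

\emph{Step 2: fixed $l$.} Consider the power sums $m^{-j/2}\sum_ix_i^j$. By (\ref{hyp}), those with $j=1$ and $j=2$ converge in $L^2$ to
$$p_1=\sum_rg_r\omega_r,\qquad p_2=\sum_r\lambda_r\omega_r^2 .$$
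For $j\ge3$ the $L^2$ norm is at most $(j!)^{1/2}\sum_i(\|v_i\|^2/m)^{j/2}$, which tends to zero. These limits then hold in every $L^q$. By Newton's identities, $m^{-l/2}\sigma_l(x)\to c_l$ in $L^2$, where
$$\sum_lc_lt^l=\exp(tp_1-t^2p_2/2).$$
Hence $\eta_{ml}\to E|c_l|^2$.

\emph{Step 3: a summable bound.} Choose $\epsilon>0$ and $\vartheta>1$ with $\vartheta(\|R\|+\epsilon\|g\|^2)<1$, and let
$$A=m^{-1}\sum_i|x_i|^2+\epsilon\Big|m^{-1/2}\sum_ix_i\Big|^2 .$$
Suppose that $A>0$ and $1\le l<m$. On the circle $|t|^2=l/\{(m-l)A\}$, the inequality of arithmetic and geometric means gives
$$\prod_i|1+tx_i|^2\le\Big\{1+|t|^2A+2|t|\Big(\frac A{\epsilon m}\Big)^{1/2}\Big\}^m\le\Big(\frac m{m-l}\Big)^me^{2\sqrt{l/\epsilon}} .$$
Now $\sigma_l(x)$ is the coefficient of $t^l$ in $\prod_i(1+tx_i)$. Cauchy's estimate and the standard Stirling bound for binomial coefficients yield
$$|\sigma_l(x)|^2\le\frac{m^m}{l^l(m-l)^{m-l}}\,e^{2\sqrt{l/\epsilon}}A^l\le(8l)^{1/2}\binom ml e^{2\sqrt{l/\epsilon}}A^l .$$
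The final bound also holds when $A=0$, and when $l=m$, since $|\sigma_m(x)|^2\le A^m$.

The variable $A$ is a Hermitian form in $\omega$, with operator $R_m+\epsilon g^{(m)}\otimes g^{(m)}$. Therefore
$$Ee^{\vartheta A}=\det\{\Id-\vartheta(R_m+\epsilon g^{(m)}\otimes g^{(m)})\}^{-1}.$$
For large $m$ this is at most a constant $C$, because the trace of the operator is bounded and its norm stays below $1/\vartheta$ by a fixed margin. It follows that
$$\eta_{ml}\le(8l)^{1/2}e^{2\sqrt{l/\epsilon}}E(A^l)/l!\le C(8l)^{1/2}e^{2\sqrt{l/\epsilon}}\vartheta^{-l},$$
which is summable in $l$. By (\ref{second}) and dominated convergence, $\|L_m\|_2^2\to\sum_lE|c_l|^2$.

\emph{Step 4: the limit.} The law of $\omega$ is invariant under multiplication by a complex number of modulus one. Parseval's identity on the unit circle thus gives
$$\sum_lE|c_l|^2=E|e^{p_1-p_2/2}|^2=E\exp\sum_r(2g_r\,{\rm Re}\,\omega_r-\lambda_r\,{\rm Re}\,\omega_r^2).$$
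By Fatou's lemma and a Gaussian integration, this is at most
$$\prod_r(1-\lambda_r^2)^{-1/2}\exp\{g_r^2/(1+\lambda_r)\}<\infty .$$
The $r$th factor is also the second moment of the $r$th factor of $\ell_g$. The partial products of $\ell_g$ therefore form a martingale bounded in $L^2$, and the last display equals $\|\ell_g\|_2^2$. We conclude that $\limsup\|L_m\|_2\le\|\ell_g\|_2$.

\emph{Step 5: conclusion.} Symmetric statistics have the same law under $L_mP^m$ as under independent sampling from the densities $1+v_i$. Let $a\in L_0^2(P)$ be bounded, and put $W_m(a)=m^{-1/2}\sum_ja(y_j)$. Under this law, $W_m(a)$ has mean $\la g^{(m)},a\ra$ and variance
$$\|a\|^2+m^{-1/2}\la g^{(m)},a^2\ra-\la a,R_ma\ra .$$
By Lindeberg's theorem it converges to $N(\la g,a\ra,\la a,(\Id-R)a\ra)$. This extends to all $a\in L_0^2(P)$, because the Cauchy--Schwarz inequality bounds the probability of $|W_m(a-a')|>\epsilon'$ by $\|L_m\|_2\|a-a'\|/\epsilon'$.

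By the Cram\'er--Wold device, $\int L_mF(W_m)\,dP^m\to\int\ell_gF\,d\gamma$. Also $\int F(W_m)^2dP^m\to\int F^2d\gamma$. Expanding $\|L_m-F(W_m)\|_2^2$ and using Step 4 proves the lemma. \hfill$\square$

\subsection{Proof of Theorem 1 and Corollary 3.1}

\emph{A law of large numbers.} Let $F$ be Bochner integrable with values in a separable Banach space. Under (D),
\begin{equation}\label{lln}
n^{-1}\sum_iF(\xi_i)\to EF(\xi)\quad\mbox{in probability.}
\end{equation}
For bounded real $F$, this follows by centring $F(0,\cdot)$ and $F(1,\cdot)$ and using (D). The general case follows by approximation with simple functions, since the law of each $\xi_i$ is at most $1/\min(\pi,1-\pi)$ times the law of $\xi$.

\emph{Tightness, and the limit under (G).} For $a\in H$, the functions $f_j=Ka(j,\cdot)$ are centred. With $\bar f=\pi f_1+(1-\pi)f_0$, we have
\begin{equation}\label{split}
\la g_n,a\ra=D_n(\Delta a)+n^{-1/2}\sum_i\bar f(Z_i),\qquad \la a,Ra\ra=\pi(1-\pi)\|\Delta a\|^2+\|\bar f\|^2 .
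\end{equation}
If $Z$ takes finitely many values, then $R$ has finite rank and $g_n$ is a tight finite-dimensional vector. Otherwise (D) gives $\sup_nE\la g_n,e_r\ra^2\le C'\lambda_r$ for a constant $C'$. Since $\sum_r\lambda_r<\infty$, the sequence $g_n$ is again tight in $H$.

Under (G), (\ref{split}) shows that $g_n\Rightarrow N(0,R-B)$, so (c) follows from (b). It also shows that $\pi(1-\pi)\Delta^*\Delta\le R$, so $B$ is trace class.

\emph{Conditioning on the design.} Define elements of $H$ by
$$u(\xi)=(Ke_r(\xi))_r,\qquad t_n(\xi)=(E\{s_ne_r(O)\mid\xi\})_r,$$
and define $t(\xi)$ in the same way from $s$. Then $g_n=n^{-1/2}\sum_iu(\xi_i)$, $E(u\otimes u)=R$ and $Et=h$. The $H_b$ component of $g_n$ is $d_n$. By Bessel's inequality, (C2) and dominated convergence,
$$E\|t_n-t\|^2\le E\int(s_n-s)^2k^2\,dP\to0 .$$
Let $m=(m_c)$ be the cell counts, which are functions of $\xi_1,\ldots,\xi_n$. By (\ref{lln}) and integrability, the following hold in probability, the second limit being in trace norm:
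\begin{equation}\label{good}
\begin{gathered}
m_c/n\to q_c,\qquad n^{-1}\sum_iu(\xi_i)\otimes u(\xi_i)\to R,\qquad n^{-1}\max_i\|u(\xi_i)\|^2\to0,\\
n^{-1}\sum_it_n(\xi_i)\to h,\qquad n^{-2}\sum_i\|t_n(\xi_i)\|^2\to0 .
\end{gathered}
\end{equation}
Take any subsequence along which $g_n\Rightarrow g$. By Skorokhod's representation, followed by conditional sampling of the arrays $(\xi_1,\ldots,\xi_n)$, we may assume that $g_n\to g$ and (\ref{good}) hold almost surely. Fix such a realization. The cell counts are then stable, and their limit $d$ is the $H_b$ component of $g$.

By (C1), the records are conditionally independent. Consider one cell $c$. The functions $q_c^{1/2}e_r$, for $e_r\in H_w$ supported in $c$, form an orthonormal basis of $L_0^2\{P(\cdot\mid c)\}$. For a patient $i$ in this cell, write the conditional density of $O_i$ with respect to $P(\cdot\mid c)$ as $1+v_i$. In this basis, $v_i$ has coordinates
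$$q_c^{1/2}\{u_r(\xi_i)+n^{-1/2}t_{nr}(\xi_i)\}.$$
Hence (\ref{good}) implies (\ref{hyp}), with the parts of $g+h$ and of $R$ that belong to the cell. The coordinates of $W_m$ in Lemma 1 differ from those of $W_n$ by the factor $(q_cn/m_c)^{1/2}$, which tends to one.

List the records of each cell in random order. Their conditional density $L_n$ with respect to $Q_m$ is the product over cells of the densities in Lemma 1, and the factors are independent under $Q_m$. So $L_n$ is bounded in $L^2(Q_m)$. Cylinder functions are dense in $L^2(\gamma)$. Applying Lemma 1 in each cell, we find for every $\epsilon>0$ a cylinder function $F$ such that
\begin{equation}\label{approx}
\limsup_n\|L_n-F(W_n)\|_{L^2(Q_m)}\le\epsilon,\qquad\|\ell_{g+h}-F\|_{L^2(\gamma)}\le\epsilon .
\end{equation}

\emph{Part (b).} By (\ref{reg}) and (\ref{approx}), $(T_n,W_n,L_n)\Rightarrow(T,W,\ell_{g+h}(W))$ under $Q_m$, and $L_n$ is uniformly integrable. After the change of measure, $(T_n,W_n)$ therefore converges conditionally to a pair with $W\sim\ell_{g+h}\gamma$ and $T\mid W\sim\kappa((d,W),\cdot)$. The $H_b$ coordinates of $N$ and $h$ vanish, so $(d,W)$ has the conditional law of $h+g+N$ given $g$. Dominated convergence over the realizations proves (b).

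\emph{Part (a).} The limit $\ell_{g+h}(W)$ is positive and has mean one. By Le Cam's first lemma, the conditional laws $L_nQ_m$ and $Q_m$ are mutually contiguous for almost every realization.

Suppose that $Q_n(A_n)\to0$. Then the random variable $Q_m(A_n)$ tends to zero in probability. Every subsequence has a further subsequence along which $g_n$ converges in distribution. Include $Q_m(A_n)$ in the Skorokhod representation along it. The conditional probability of $A_n$ under the design then tends to zero almost surely, so $P_n(A_n)\to0$. The converse is proved in the same way. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary 3.1.} The same subsequence argument shows that a statistic which is $o_p(1)$ along all stable sequences is $o_p(1)$ under $Q_n$, and hence under $P_n$. For $O_p(1)$, divide by an arbitrary sequence tending to infinity. In (b), $T_n$ is regular and $\kappa(x,\cdot)$ is the law of $x(a)+U$, so Theorem 1 applies. \hfill$\square$

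\subsection{Proof of Theorem 2 and Corollaries 3.2 and 3.3}

\emph{Step 1: admissible tests are convex.} Consider limit tests $\psi$ that depend only on $\{x(a):a\in H_1\}$, and write $\beta_\psi$ for their power functions. They form a convex weak$^*$ compact set, on which the weak$^*$ topology is metrizable. Let $h_1,h_2,\ldots$ be distinct, non-zero and dense in $H_1$. For each $J$, the vectors
$$\big(\beta_\psi(0)-\beta(0),\ \beta(h_1)-\beta_\psi(h_1),\ \ldots,\ \beta(h_J)-\beta_\psi(h_J)\big)$$
form a compact convex set containing the origin. Let $\psi_J$ minimize the largest coordinate. The minimum is at most zero.

By the separating hyperplane theorem, $\psi_J$ also minimizes a combination of the coordinates with weights $w_0,\ldots,w_J\ge0$, not all zero. Hence, almost everywhere, it accepts exactly when
$$\sum_{j=1}^Jw_j\exp\{x(h_j)-\|h_j\|^2/2\}\le w_0 .$$
Indeed, equality here has probability zero, since the difference of the two sides is a non-zero analytic function of a finite-dimensional Gaussian vector. This acceptance region is convex.

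Let $\phi^*$ be a weak$^*$ limit of a subsequence of $\psi_J$. It is convex, its level is at most $\beta(0)$, and its power is at least $\beta$ at each $h_j$. By continuity, its power is at least $\beta$ on all of $H_1$. Admissibility forces the two power functions to agree on $H_1$. The exponentials $e^{x(h)}$, $h\in H_1$, span a dense subspace of $L^2$ of the $\sigma$-field they generate. So $\phi=\phi^*$ almost everywhere.

\emph{Step 2: $b$ is continuous on $H$.} For a cylinder function $F$, the map $d\mapsto E\{\phi(d,W)F(W)\}$ is continuous. To see this, let $d^{(j)}\to d$, and take a stable sequence with limit $d^{(j)}$ for each $j$. Choose one sufficiently late term from each, and complete these terms to a stable sequence with limit $d$. Then apply (\ref{reg}).

By density, the same continuity holds for $F\in L^1(\gamma)$. The map $y\mapsto\ell_y$ is continuous into $L^1(\gamma)$, because $R$ has norm less than one on $H_w$. Therefore $y\mapsto E\phi(y+N)$ is continuous, and so is $b(y)=E\phi(y+g+N)$.

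\emph{Step 3: interpolation.} Take $M=0$ for parts (a) and (b). The operator $B+M$ is non-negative and trace class, so there is an $H$-valued Gaussian variable $\zeta\sim N(0,B+M)$. For $0<t\le1$, put
$$b_t(y)=E\,b(y+t\zeta)=\int\phi\,dN(y,\Sigma_t),\qquad\Sigma_t=(1-t^2)(\Id-B)+t^2(\Id+M).$$
By Step 2, $b_t$ is continuous and $b_t(y)\to b(y)$ as $t\to0$.

Since $\Id-B$ is a covariance, $\Sigma_t\ge t^2\Id$. Hence $N(y,\Sigma_t)$ is equivalent to $\gamma$. This has two consequences: $0<b_t<1$, and $b_t(y)$ is weak$^*$ continuous as a function of $\phi$. By Ehrhard's inequality and the definition of a convex test, $F_t=\Phi^{-1}(1-b_t)$ is a pointwise limit of concave functions. So $F_t$ is finite, continuous and concave on $H$.

Let $0<t'<t\le1$, and let $a$ be a supergradient of $F_{t'}$ at $y$. Put $\zeta'=(t^2-t'^2)^{1/2}\zeta$ and $\sigma^2={\rm var}\la a,\zeta'\ra$. Then
\begin{equation}\label{ehr}
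\Phi\{F_t(y)\}=E\Phi\{F_{t'}(y+\zeta')\}\le E\Phi\{F_{t'}(y)+\la a,\zeta'\ra\}=\Phi\left\{\frac{F_{t'}(y)}{(1+\sigma^2)^{1/2}}\right\}.
\end{equation}
If $b_t(y)\le1/2$, then $F_t(y)\ge0$, and (\ref{ehr}) gives $F_{t'}(y)\ge F_t(y)$. Thus
\begin{equation}\label{mono}
b(y)\le b_t(y)\le b_1(y)\quad(0<t\le1)\qquad\mbox{whenever }b_1(y)\le1/2 .
\end{equation}

\emph{Step 4: parts (a) and (c).} If $M=0$, then $b_1=\beta$, which proves (a). In general, let $\varrho_r$ be the eigenvalues of $M$. The $\chi^2$ divergence of $N(0,\Id+M)$ from $\gamma$ is
$$\prod_r(1-\varrho_r^2)^{-1/2}-1\le\{1-(\tr M)^2\}^{-1/2}-1 .$$
The variance of $\phi$ under $\gamma$ is at most $\alpha(1-\alpha)$. By the Cauchy--Schwarz inequality, $b_1(0)$ is at most the right side of (\ref{excess}). Now (\ref{mono}) proves (c).

\emph{Step 5: part (b).} Let $S$ be the closure of the range of $B$, which is the support of $\zeta$.

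Suppose that $b(0)=\alpha<1/2$. By (\ref{mono}), $F_{t'}(0)=F_1(0)>0$ for all $t'$. In (\ref{ehr}) with $y=0$ and $t=1$, this forces $\sigma=0$, and then $F_{t'}(\zeta')=F_{t'}(0)$ almost surely. By continuity, $F_{t'}$ is constant on $S$. For $y\in H$ and $y'\in S$, concavity gives
$$F_{t'}(y+y')\ge(1-\epsilon)F_{t'}\{y/(1-\epsilon)\}+\epsilon F_{t'}(y'/\epsilon)\to F_{t'}(y)\qquad(\epsilon\to0).$$
Applying this also with $-y'$ shows that $b_{t'}$ is invariant under translations by $S$. So is $\beta(\cdot)=Eb_{t'}(\cdot+\zeta')$.

Conversely, suppose that $\beta$ is invariant along the range of $B$, and hence along $S$. The completeness argument of Step 1 shows that $\phi(\cdot+y')=\phi$ almost everywhere, for each $y'\in S$. Hence $b_{t'}$ is invariant along $S$, and $\alpha=Eb_{t'}(\zeta')=b_{t'}(0)$. Let $t'\to0$. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary 3.2.} If $V\le\Id$, then $B\ge0$, and Theorem 2 gives (iii). The two-sided log-rank test is regular. It is locally admissible, because its limit is the unique Bayes test against the alternatives $\pm a$ with equal weights. So (iii) implies (ii).

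If (i) fails, there is a bounded $f\in L_0^2(\mu)$ with $\la f,Vf\ra>\|f\|^2$. Let the marginal law of $(X,\delta)$ be that of a standard exponential time censored at $\tau=1$. Then $a_0=\delta-X$ and $|a_0|\le1$. In both arms, let the conditional density given $Z=z$, relative to this marginal law, be $1+\epsilon f(z)a_0$, where $0<\epsilon\|f\|_\infty<1$. This is a null survival model satisfying (C2), and $f_0=\epsilon E(a_0^2)f$. The variance in (\ref{logrank}) then exceeds one, so (ii) fails. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary 3.3.} The operator $V$ is self-adjoint and vanishes on additive functions, so $V\le\|V\|\Pi$. Hence $\Id-V\ge-\max(\|V\|-1,0)\Pi$. Take $M=\max(\|V\|-1,0)\,\pi(1-\pi)\Delta^*\Pi\Delta$. \hfill$\square$

\subsection{Proof of Theorem 3 and Corollary 3.4}

The law of $(\xi_1,\ldots,\xi_n)$ is the same under the null and the alternative. The likelihood ratio of the available data is therefore the ratio of the two conditional densities $L_n$ in Section A.2. Apply (\ref{approx}) to both densities. Conditionally, under the null, their ratio converges to
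$$\ell_{g+h}(W)/\ell_g(W),\qquad W\sim\ell_g\gamma .$$
The logarithm of this ratio is $N(-{\cal J}/2,{\cal J})$, whatever the value of $g$. The same limit thus holds unconditionally and along the whole sequence. The Neyman--Pearson lemma gives the bound on the power.

The proposed statistic is $\G_n(a)-\la g_n,a\ra$. By the conditional form of Theorem 1(b) proved in Section A.2, it converges to $N(0,{\cal J})$ under the null and to $N({\cal J},{\cal J})$ under the alternative. So it attains the bound.

For $a'\in H_w$, put $\tilde a'=a'(O)-Ka'(\xi)$. Since $E(s\mid\xi)=0$,
$$E(\tilde a'^2)=\la a',(\Id-R)a'\ra,\qquad E(s\tilde a')=\la h,a'\ra .$$
The orthogonal projection of $s$ onto $\{\tilde a':a'\in H_w\}$ is therefore $a(O)-Ka(\xi)$, and its squared norm is ${\cal J}$. This proves the last statement. \hfill$\square$

\medskip
\noindent\emph{Proof of Corollary 3.4.} The alternatives are of the form allowed in Section 3.1, with
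$$s=\theta(I-\pi)\{\delta-\Lambda(X\mid Z)\},\qquad E(s^2)=\theta^2\pi(1-\pi)\pr(\delta=1).$$
If $\Lambda$ does not depend on $Z$, then $s\in H_w$ and $Ks=0$, so equality holds in Theorem 3.

Conversely, suppose that equality holds. Restrict the identity $s=a'(O)-Ka'(\xi)$ to $I=1$ and $\delta=1$. Failures have a positive density, so $\Lambda(t\mid z)$ is a function of $t$ plus a function of $z$, for almost all $(t,z)$. For almost all pairs $(z,z')$, the difference $\Lambda(t\mid z)-\Lambda(t\mid z')$ is then almost everywhere constant in $t$. It is continuous and vanishes at $t=0$, so it vanishes identically. \hfill$\square$

\begin{thebibliography}{99}\small
\bibitem{} Anderson, T. W. (1955) The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.}, 6, 170--176.
\bibitem{} Bai, Y., Romano, J. P. and Shaikh, A. M. (2022) Inference in experiments with matched pairs. \emph{J. Amer. Statist. Assoc.}, 117, 1726--1737.
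\bibitem{} Bannick, M. S., Shao, J., Liu, J., Du, Y., Yi, Y. and Ye, T. (2025) A general form of covariate adjustment in clinical trials under covariate-adaptive randomization. \emph{Biometrika}, 112, asaf029.
\bibitem{} Birnbaum, A. (1955) Characterizations of complete classes of tests of some multiparametric hypotheses, with applications to likelihood ratio tests. \emph{Ann. Math. Statist.}, 26, 21--36.
\bibitem{} Bogachev, V. I. (1998) \emph{Gaussian Measures}. American Mathematical Society.
\bibitem{} Bugni, F. A., Canay, I. A. and Shaikh, A. M. (2018) Inference under covariate-adaptive randomization. \emph{J. Amer. Statist. Assoc.}, 113, 1784--1796.
\bibitem{} Efron, B. (1971) Forcing a sequential experiment to be balanced. \emph{Biometrika}, 58, 403--417.
\bibitem{} Ehrhard, A. (1983) Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53, 281--301.
\bibitem{} Fogarty, C. B. (2026) Gaussian comparison above the median. arXiv:2607.06874.
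\bibitem{} Han, Y. and Niles-Weed, J. (2024) Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{} Harchaoui, Z., Liu, L. and Pal, S. (2024) Asymptotics of discrete Schr\"odinger bridges via chaos decomposition. \emph{Bernoulli}, 30, 1945--1970.
\bibitem{} Hu, F. and Zhang, L.-X. (2020) On the theory of covariate-adaptive designs. arXiv:2004.02994.
\bibitem{} Johnson, V. P., Gekhtman, M. and Kuznetsova, O. M. (2022) Validity of tests for time-to-event endpoints in studies with the Pocock and Simon covariate-adaptive randomization. arXiv:2202.03892.
\bibitem{} Liang, Y. and Han, Y. (2025) Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
\bibitem{} Lou, Z., Shao, J., Ye, T., Wang, T., Yi, Y. and Du, Y. (2026) Covariate adjustment for Wilcoxon two sample statistic and test. arXiv:2602.16040.
\bibitem{} Matthes, T. K. and Truax, D. R. (1967) Tests of composite hypotheses for the multivariate exponential family. \emph{Ann. Math. Statist.}, 38, 681--697.
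\bibitem{} McCullagh, P. (2014) An asymptotic approximation for the permanent of a doubly stochastic matrix. \emph{J. Stat. Comput. Simul.}, 84, 404--414.
\bibitem{} Pocock, S. J. and Simon, R. (1975) Sequential treatment assignment with balancing for prognostic factors in the controlled clinical trial. \emph{Biometrics}, 31, 103--115.
\bibitem{} Shao, J., Yu, X. and Zhong, B. (2010) A theory for testing hypotheses under covariate-adaptive randomization. \emph{Biometrika}, 97, 347--360.
\bibitem{} van der Vaart, A. W. (1998) \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem{} Wang, B., Susukida, R., Mojtabai, R., Amin-Esmaeili, M. and Rosenblum, M. (2023) Model-robust inference for clinical trials that improve precision by stratified randomization and covariate adjustment. \emph{J. Amer. Statist. Assoc.}, 118, 1152--1163.
\bibitem{} Wei, L. J. (1978) The adaptive biased coin design for sequential experiments. \emph{Ann. Statist.}, 6, 92--100.
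\bibitem{} Ye, T. and Shao, J. (2020) Robust tests for treatment effect in survival analysis under covariate-adaptive randomization. \emph{J. R. Statist. Soc. B}, 82, 1301--1323. arXiv:1811.07232.
\bibitem{} Ye, T., Shao, J. and Yi, Y. (2024) Covariate-adjusted log-rank test: guaranteed efficiency gain and universal applicability. \emph{Biometrika}, 111, 691--705.
\bibitem{} Zelen, M. (1974) The randomization and stratification of patients to clinical trials. \emph{J. Chronic Dis.}, 27, 365--375.
\bibitem{} Zhai, G. and Hu, F. (2026) Strong simultaneous inference for restricted mean survival time processes in multi-arm trials under covariate-adaptive randomization. arXiv:2610.27466.
\bibitem{} Zhang, L.-X. (2023) Asymptotic properties of multi-treatment covariate adaptive randomization procedures for balancing observed and unobserved covariates. arXiv:2305.13842.
\bibitem{} Zhang, L.-X. (2026) Covariate-adaptive randomization in clinical trials without inflated variances. arXiv:2602.10760.
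\bibitem{} Zhao, Z., Song, Y., Jiang, W. and Tu, D. (2022) Consistent covariance estimation for stratum imbalances under minimization method for covariate-adaptive randomization. arXiv:2209.13117.
\end{thebibliography}

\end{document}
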